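\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ones}{\mathbb{J}}
\newcommand{\ac}{\mathrm{ac}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Which Rooted Graphs Decompose into Jacobi Matrices,\\ and into Which Ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rooted graphs on which the adjacency matrix, the Laplacian, or any other Hermitian nearest neighbor operator splits along the spheres into Jacobi matrices, in the sense of Breuer and Keller. The criterion is a list of path counting identities. It is necessary and sufficient, it needs no bound on the degree, and no single identity can be left out. For bounded degree we also determine the summands: a Jacobi matrix occurs for the adjacency matrix of such a graph if and only if its entries form a finite set of totally real algebraic integers. As a consequence, absolutely continuous spectrum comes only from eventually periodic summands. Without a degree bound, every bounded Jacobi matrix occurs up to an exponentially decaying perturbation.
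\end{abstract}

\section{Introduction}

Every bounded selfadjoint operator is a direct sum of Jacobi matrices: one splits the space into cyclic subspaces and orthonormalizes the orbit of a cyclic vector in each. For an operator on a graph this says little by itself, because the resulting basis has no visible relation to the graph. The construction becomes useful when the graph has a root and each orthonormalized orbit moves away from the root one sphere at a time.

To make this precise, let $G$ be a connected, locally finite, simple graph with root $o$. Let $S_n$ be the set of vertices at distance $n$ from $o$, and let $s_n=\#S_n$. Throughout, $H$ is a Hermitian matrix indexed by $G$ such that $H(x,y)=0$ unless $x=y$ or $x\sim y$. It acts on the finitely supported functions in $\ell^2(G)$, and on all of $\ell^2(G)$ when it is bounded. The main examples are the adjacency matrix $A$ and the Laplacian $\Delta=\deg-A$.

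\begin{definition}\label{d:chain}
A \emph{chain} starting at $S_m$ is a sequence of unit vectors $\phi_k\in\ell^2(S_{m+k})$, $0\le k<N$, where $1\le N\le\infty$, such that
\begin{equation}\label{e:chain}
H\phi_k=a_{k-1}\phi_{k-1}+b_k\phi_k+a_k\phi_{k+1}.
\end{equation}
Here $a_k>0$ for $0\le k<N-1$ and $a_k=0$ for all other $k$. The \emph{Jacobi matrix of the chain} is the $N\times N$ tridiagonal matrix with diagonal $(b_k)$ and off-diagonal $(a_k)$. We say that $H$ \emph{decomposes} if $\ell^2(G)$ has an orthonormal basis that is a disjoint union of chains. The Jacobi matrices of these chains are the \emph{components} of $H$.
\end{definition}

Equation \eqref{e:chain} says that $(\phi_k)$ arises from $\phi_0,H\phi_0,\dots$ by the Gram--Schmidt process. So ``$H$ decomposes'' is exactly the conclusion of the main theorem of Breuer and Keller \cite[Theorem 2.6]{BK}. This paper answers two questions: when does $H$ decompose, and, for bounded degree, what can the components be?

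Decompositions of this kind were used for spherically symmetric trees in \cite{AF,Br,BF}. Breuer and Keller saw that the graph need not be a tree. They introduced path commuting graphs, whose definition is recalled in Section~\ref{s:crit}. Their theorem asserts that $A$ decomposes on a path commuting graph of bounded degree, and that $\Delta$ decomposes on a path commuting graph whose degree is constant on spheres. Breuer and Levi \cite{BL} carried the method over to metric graphs. An error in \cite[Theorem 2.6]{BK}, found by Band and Berkolaiko, is corrected in the erratum \cite{BKe}; it does not affect the examples in \cite{BK}.\footnote{Only the abstract of \cite{BKe} was available to us. We claim no novelty for the fact that path commutation is insufficient, or for the fact that adding commutation relations repairs the theorem. The terms ``path commuting'' and ``family preserving'' refer to the original definitions in \cite{BK}.}

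For finite graphs there is a parallel literature in algebraic combinatorics. There, a chain for $A$ spans a thin irreducible module of the Terwilliger algebra. It is known that all irreducible modules are thin if and only if the compression of this algebra to each sphere is commutative \cite{Te,Pi}, a condition on paths of every possible shape. Motivated by the bipartite case, Pirnes \cite{Pi} found a minimal set of relations for the corresponding abstract algebra. Path counting criteria for the modules starting at $S_0$ and $S_1$ are given in \cite{FM,Fe}.

Our answer to the first question is Theorem~\ref{t:main}. It gives four families of identities that together are necessary and sufficient, for every $H$ and with no assumption on the degrees. By Theorem~\ref{t:irred}, none of these identities follows from the others, and there is no local criterion. Theorem~\ref{t:block} identifies the weaker decomposition that is equivalent to path commutation. The next two subsections answer the second question and draw the spectral consequences.

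\subsection{The components}\label{ss:comp}

For trees and antitrees the components are given by explicit formulas. In general $a_k^2$ and $b_k$ are eigenvalues of matrices of size $s_{m+k}$. Even for bounded degree, such eigenvalues can be dense in an interval, as happens when the spheres are cycles of growing length. Nevertheless, a single chain meets only finitely many of them.

\begin{theorem}\label{t:finite}
Let $G$ have bounded degree and let $H$ have only finitely many distinct entries. Then the coefficients $a_k,b_k$ of any chain take only finitely many values.
\end{theorem}

No symmetry is assumed, $H$ need not decompose, and its entries may be transcendental. The theorem applies to $A$, to $\Delta$, to the symmetrically normalized Laplacian, and to any of these plus a potential with finitely many values.

For $A$ we obtain the complete list of components, and for $\Delta$ the complete list up to an additive constant. An algebraic integer is \emph{totally real} if all its conjugates are real.

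\begin{theorem}\label{t:list}
For a finite or infinite Jacobi matrix $J$, the following are equivalent.
\begin{itemize}
\item[(i)] The entries of $J$ form a finite set of totally real algebraic integers.
\item[(ii)] On some graph of bounded degree, $A$ decomposes and has $J$ as a component.
\item[(iii)] On some graph of bounded degree, $\Delta$ decomposes and has $J+cI$ as a component, for some $c\in\Z$.
\end{itemize}
\end{theorem}

For $1\times1$ matrices, (i) $\Rightarrow$ (ii) is essentially Estes' theorem that every totally real algebraic integer is an eigenvalue of the adjacency matrix of a finite graph \cite{Es}; see also \cite{BEG,Sa}. Our proof uses that theorem. Without the degree bound, the finiteness is lost entirely.

\begin{theorem}\label{t:univ}
Let $J$ be a bounded infinite Jacobi matrix with coefficients $a_k,b_k$, and let $\varepsilon>0$. There is a spherically symmetric graph on which $A$ decomposes and has a component with coefficients $a_k',b_k'$ satisfying
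\[
|a_k-a_k'|+|b_k-b_k'|\le\varepsilon4^{-k},\qquad k\ge0.
\]
\end{theorem}

\subsection{Absolutely continuous spectrum}\label{ss:ac}

Call a Jacobi matrix \emph{eventually periodic} if it is infinite and $(a_k,b_k)$ is periodic from some index on. Remling \cite[Theorem 1.1 and the comment after it]{Re} proved that a Jacobi matrix whose coefficients take finitely many values and which has some absolutely continuous spectrum is eventually periodic. This was applied to spherically symmetric trees in \cite{BF} and to antitrees in \cite[Theorem 1.4]{BK}, by way of the explicit formulas. Theorem~\ref{t:finite} makes it available whenever there is a decomposition.

\begin{theorem}\label{t:ac}
Let $G$ have bounded degree. Suppose that $H$ has finitely many distinct entries and decomposes.
\begin{itemize}
\item[(i)] $H$ has absolutely continuous spectrum if and only if one of its components is eventually periodic.
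\item[(ii)] The set $\sigma_{\ac}(H)$ is the closure of its interior. In particular, it is never a Cantor set.
\item[(iii)] If $H$ is $A$ or $\Delta$ and $\sigma_{\ac}(H)\neq\emptyset$, then $\sigma_{\ac}(H)$ has logarithmic capacity at least $1$, and hence diameter at least $4$.
\end{itemize}
\end{theorem}

The bounds in (iii) are attained by the half-line. The following consequence can be read off from the graph alone.

\begin{corollary}\label{c:sing}
Let $G$ be an infinite path commuting graph of bounded degree with no edges inside spheres, and suppose that all vertices of $S_n$ have degree $d_n$. If $(d_n)$ is not eventually periodic, then $\Delta$ has purely singular spectrum.
\end{corollary}

We leave two lists undetermined: the components of $\Delta$ without the additive constant, and the exact components of $A$ for unbounded degree.

Section~\ref{s:crit} states the criterion and compares it with path commutation. Its theorems are proved in Section~\ref{s:proofs}. The results of Subsections~\ref{ss:comp} and~\ref{ss:ac} are proved in Section~\ref{s:appl}.

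\section{Decomposable Rooted Graphs}\label{s:crit}

With respect to $\ell^2(G)=\bigoplus_n\ell^2(S_n)$, the matrix $H$ is block tridiagonal. As in \cite{BK}, we write $V_n\colon\ell^2(S_n)\to\ell^2(S_n)$ for the diagonal blocks and $E_n\colon\ell^2(S_n)\to\ell^2(S_{n+1})$ for the blocks below them. We put $E_{-1}=0$. For $0\le m\le n$, let $F_{n,m}=E_{n-1}\cdots E_m$, with $F_{n,n}=I$, and define Hermitian matrices on $\ell^2(S_n)$ by
\[
Q_n=E_n^*E_n,\qquad \Lambda_{n,m}=F_{n,m}F_{n,m}^*,\qquad \Gamma_{n,m}=F_{n,m}V_mF_{n,m}^*.
\]

\begin{theorem}\label{t:main}
$H$ decomposes if and only if the following identities hold:
\begin{align}
[Q_n,\Lambda_{n,m}]&=0, &&0\le m<n,\tag{C1}\\
[V_n,\Lambda_{n,m}]&=0, &&0\le m<n,\tag{C2}\\
[Q_n,\Gamma_{n,m}]&=0, &&1\le m\le n,\tag{C3}\\
[V_n,\Gamma_{n,m}]&=0, &&1\le m<n.\tag{C4}
\end{align}
In that case the components are unique up to order, the Jacobi matrix of every chain is a component, and the closure of $H$ is unitarily equivalent to the direct sum of the closures of the components.
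\end{theorem}

Here an infinite Jacobi matrix is initially defined on finitely supported sequences. In particular, $H$ is then essentially selfadjoint exactly when all its components are.

For $H=A$ the identities count paths, where a path may repeat vertices. Record a step by $f$, $b$ or $h$ according to whether it goes forward (away from the root), backward, or horizontally within a sphere. Two real symmetric matrices commute if and only if their product is symmetric. So, with $\ell=n-m$, the identities (C1)--(C4) say that for each of the shapes
\[
fb\,b^\ell f^\ell,\qquad h\,b^\ell f^\ell,\qquad fb\,b^\ell hf^\ell,\qquad h\,b^\ell hf^\ell
\]
and all $x,y\in S_n$, there are as many paths of that shape from $x$ to $y$ as from $y$ to $x$. The list cannot be shortened.

\begin{theorem}\label{t:irred}
Let $H=A$.
\begin{itemize}
\item[(i)] Fix one of the families (C1)--(C4) and one pair $(n,m)$ in its range. There is a graph of bounded degree on which this identity fails and all the other identities of all four families hold.
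\item[(ii)] For every $w\ge1$ there is a graph of degree at most $6$ on which $A$ does not decompose, although on any $w$ consecutive spheres it coincides with a graph on which $A$ does decompose.
\end{itemize}
\end{theorem}

We now compare with \cite{BK}. Let $H=A$ and put $\Omega_{p,n}=F_{p,n}^*F_{p,n}$ for $p\ge n$. In matrix form, $G$ is \emph{path commuting} if
\begin{equation}\label{e:pc}
[\Omega_{p,n},\Lambda_{n,m}]=[V_n,\Omega_{p,n}]=[V_n,\Lambda_{n,m}]=0,\qquad 0\le m\le n\le p.
\end{equation}
A \emph{block chain} is a sequence of isometries $\Phi_k\colon\C^d\to\ell^2(S_{m+k})$, $0\le k<N$, such that
\[
A\Phi_k=a_{k-1}\Phi_{k-1}+\Phi_kB_k+a_k\Phi_{k+1},
\]
with \emph{scalars} $a_k$ as in Definition~\ref{d:chain} and Hermitian $d\times d$ matrices $B_k$.

\begin{theorem}\label{t:block}
Let $H=A$.
\begin{itemize}
\item[(i)] $G$ is path commuting if and only if $\ell^2(G)$ is the orthogonal sum of the ranges of the isometries in a family of block chains.
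\item[(ii)] $A$ decomposes if and only if $G$ is path commuting and (C4) holds.
\item[(iii)] If the degree is constant on each sphere, then $\Delta$ decomposes if and only if $A$ does.
\end{itemize}
\end{theorem}

So for graphs with no edges inside spheres, path commutation is both necessary and sufficient for $A$ to decompose. For the Laplacian, neither hypothesis of \cite{BK} is necessary.

\begin{example}
Let $Y$ be a finite graph that is not regular. Take the Cartesian product of $Y$ with the half-line $\{1,2,\dots\}$, and join a root to all of $Y\times\{1\}$. Here and below, $\ones$ denotes a square matrix of ones. For $H=\Delta$ and $n\ge1$ we have $E_n=-I$ and $V_n=2I+\Delta_Y$. All matrices in (C1)--(C4) are polynomials in the commuting matrices $\Delta_Y$ and $\ones$, so $\Delta$ decomposes. The degree is not constant on spheres. The graph is not path commuting either, since the adjacency matrix of $Y$ does not commute with $\Lambda_{1,0}=\ones$.
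\end{example}

The next example shows that (C4) matters spectrally. A block chain that does not split can carry absolutely continuous spectrum without being eventually periodic.

\begin{example}
For $n\ge1$ let $S_n$ be a copy of the group of the eight signed $2\times2$ permutation matrices. Join the root to all of $S_1$, and join corresponding elements of consecutive spheres. Put
\[
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and fix any sequence $\gamma_1,\gamma_2,\ldots\in\{0,1\}$ that is not eventually periodic. Inside $S_n$, join $g$ to $gt$ for $t\in T_n$, where
\[
T_{2j-1}=\{X\},\qquad T_{2j}=\begin{cases}\{-X\},&\gamma_j=0,\\ \{-X,-I,Z\},&\gamma_j=1.\end{cases}
\]
All these $t$ are involutions. The graph is path commuting: for $n\ge1$, each $\Omega_{p,n}$ and $\Lambda_{n,m}$ is $I$ or $\ones$, and $S_n$ is a regular graph. It is even family preserving in the sense of \cite[Definition 1.1]{BK}. Indeed, left multiplications are rooted automorphisms and act transitively on $S_1$, the only sphere containing distinct vertices with a common neighbor in an adjacent sphere. Moreover, multiplication by $gtg^{-1}$ exchanges $g$ and $gt$.

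For $v\in\C^2$, let $v^{(n)}\in\ell^2(S_n)$ be the function $g\mapsto\frac12(gv)_1$. It has norm $\|v\|$ and sum zero. The maps $v\mapsto v^{(n)}$ form a block chain starting at $S_1$, with $a_k=1$ and with matrix $\sum_{t\in T_n}t$ on $S_n$. This matrix is $X$ on $S_{2j-1}$ and $-X-2\gamma_j\operatorname{diag}(0,1)$ on $S_{2j}$. The traces are not eventually periodic. For each of the infinitely many $j$ with $\gamma_j=1$, the two matrices have no common eigenvector. Hence no tail of the block chain splits, (C4) fails, and neither $A$ nor $\Delta$ decomposes.

Now let $u_j=e_1^{(2j-1)}$. Then $Au_j=e_1^{(2j-2)}+e_2^{(2j-1)}+e_1^{(2j)}$, with the first term absent for $j=1$. Applying $A$ again gives
\[
A^2u_1=2u_1+u_2,\qquad A^2u_j=u_{j-1}+3u_j+u_{j+1}\quad(j\ge2),
\]
whatever $\gamma$ is. So $A^2$, and therefore $A$, has absolutely continuous spectrum on the closed span of this block chain.
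\end{example}

\section{Proof of Theorems \ref{t:main}, \ref{t:irred} and \ref{t:block}}\label{s:proofs}

Restricted to the three spheres involved, \eqref{e:chain} reads
\begin{equation}\label{e:three}
E_{m+k}\phi_k=a_k\phi_{k+1},\qquad V_{m+k}\phi_k=b_k\phi_k,\qquad E_{m+k-1}^*\phi_k=a_{k-1}\phi_{k-1}.
\end{equation}
Put $p_k=a_0^2\cdots a_{k-1}^2$, with $p_0=1$. It follows that
\begin{equation}\label{e:joint}
F_{m+k,m}^*F_{m+k,m}\,\phi_0=p_k\phi_0,\qquad F_{m+k,m}^*V_{m+k}F_{m+k,m}\,\phi_0=p_kb_k\phi_0,
\end{equation}
where both right-hand sides are zero for $k\ge N$.

Let $\B_n$ be an ordered orthonormal basis of $\ell^2(S_n)$ for each $n$. We call the sequence $(\B_n)$ \emph{adapted at $j$} if, in these bases, $V_j$ is diagonal and $E_j$ has at most one nonzero entry in each row and each column.

\begin{lemma}\label{l:adapted}
$H$ decomposes if and only if some sequence $(\B_n)$ is adapted at every $j$.
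\end{lemma}

\begin{proof}
By \eqref{e:three}, a basis made of chains is adapted at every $j$. Conversely, link $\psi\in\B_j$ to $\psi'\in\B_{j+1}$ when $\langle\psi',E_j\psi\rangle\ne0$. Each vector has at most one predecessor and one successor, so the links divide $\bigcup_n\B_n$ into strings. Going along each string from its first vector, we change phases so that all nonzero entries of the $E_j$ are positive. Each string then satisfies \eqref{e:three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $(\B_n)$ is adapted at every $j$, then $V_n$, $Q_n$, $\Lambda_{n,m}$ and $\Gamma_{n,m}$ are all diagonal in $\B_n$. So the identities are necessary.

Now assume (C1)--(C4). The set of all sequences of bases is a product of unitary groups and is therefore compact. Let $\K_n$ be the subset of sequences adapted at every $j<n$. These subsets are closed and decreasing. By Lemma~\ref{l:adapted}, it is enough to show that each is nonempty. This is clear for $\K_0$. We take a sequence in $\K_n$ and modify it to one in $\K_{n+1}$.

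Form strings in $\B_0\cup\dots\cup\B_n$ and adjust phases as in Lemma~\ref{l:adapted}. Each $\psi\in\B_n$ ends a string $\psi_\mu,\dots,\psi_n=\psi$ with $\psi_j\in\B_j$, where $0\le\mu\le n$, $E_{\mu-1}^*\psi_\mu=0$, and
\begin{equation}\label{e:string}
E_j\psi_j=\alpha_j\psi_{j+1},\qquad E_j^*\psi_{j+1}=\alpha_j\psi_j,\qquad V_j\psi_j=\beta_j\psi_j\qquad(\mu\le j<n)
\end{equation}
with $\alpha_j>0$. Call $\mu$, together with the numbers $\alpha_j,\beta_j$, the \emph{history} of $\psi$. For $\mu\le m<n$ we have
\[
\Lambda_{n,m}\psi=\alpha_m^2\cdots\alpha_{n-1}^2\,\psi,\qquad \Gamma_{n,m}\psi=\beta_m\,\alpha_m^2\cdots\alpha_{n-1}^2\,\psi,
\]
and for $m<\mu$ both vectors vanish. These eigenvalues and the history determine each other. Hence the joint eigenspaces of the family $\{\Lambda_{n,m},\Gamma_{n,m}:0\le m<n\}$ are exactly the spans of the vectors in $\B_n$ with a given history.

Since $s_0=1$, the matrix $\Gamma_{n,0}$ is a multiple of $\Lambda_{n,0}$. So (C1)--(C4) imply that $V_n$ and $Q_n$ commute with the whole family and preserve its joint eigenspaces. They also commute with each other: this is trivial for $n=0$, and it is (C3) with $m=n$ otherwise.

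Let $\psi^1,\dots,\psi^d$ be the vectors in $\B_n$ with a given history. Choose a unitary matrix $(U_{il})$ such that the vectors $\sum_lU_{il}\psi^l$ are eigenvectors of both $V_n$ and $Q_n$. For every $\mu\le j\le n$, replace $\psi^i_j$ by $\sum_lU_{il}\psi^l_j$. The $d$ strings satisfy \eqref{e:string} with the same coefficients, so this does not change the matrices of $V_j$ and $E_j$ for $j<n$. After doing this for every history, $V_n$ and $Q_n$ are diagonal in $\B_n$.

As $Q_n=E_n^*E_n$ is diagonal, the vectors $E_n\psi$, $\psi\in\B_n$, are mutually orthogonal. Normalize the nonzero ones and extend them to a new basis $\B_{n+1}$. The resulting sequence lies in $\K_{n+1}$. This proves that $H$ decomposes.

In any decomposition, the first vectors of the chains starting at $S_m$ form a basis of $\ker E_{m-1}^*$. They are joint eigenvectors of the matrices in \eqref{e:joint}, and their eigenvalues and their Jacobi matrices determine each other. So the number of these chains with a given Jacobi matrix $J$ is the dimension of a joint eigenspace in $\ker E_{m-1}^*$. This dimension does not depend on the decomposition, and it is positive whenever some chain starting at $S_m$ has matrix $J$.

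Finally, the spheres are finite, so the finite linear combinations of the basis vectors are exactly the finitely supported functions. Thus $H$ is the algebraic direct sum of its components. The graphs of these operators are mutually orthogonal, and the last assertion follows by taking closures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:irred}]
(i) First let $m=0$, and start with three rays issuing from the root. For (C1), attach a further ray to one vertex of $S_n$. For (C2), add an edge between two vertices of $S_n$. For $k\ge1$ with $k\ne n$ we have $Q_k=I$ and $V_k=0$, so all identities on $S_k$ hold. On $S_n$ we have $\Lambda_{n,0}=\ones$, while $\Lambda_{n,j}=I$ and $\Gamma_{n,j}=0$ for $1\le j<n$. One of $Q_n,V_n$ is scalar, and the other has nonconstant row sums. So exactly the chosen identity fails.

Now let $m\ge1$. For $k\ge1$ let $S_k$ be a copy of the symmetric group on three letters. Let $P$ and $R$ be the permutation matrices of right multiplication by two different transpositions. They are symmetric, have zero diagonal and commute with $\ones$, but $PR\ne RP$. Join the root to all of $S_1$, and put $E_{m-1}=\ones$ if $m\ge2$. Then make the following two choices:
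\[
\begin{array}{c|cccc}
 &\text{(C1)}&\text{(C2)}&\text{(C3)}&\text{(C4)}\\ \hline
\text{at }m&E_m=I+P&E_m=I+P&V_m=P&V_m=P\\
\text{at }n&E_n=I+R&V_n=R&E_n=I+R&V_n=R
\end{array}
\]
All remaining $E_k$ are $I$, and all remaining $V_k$ are $0$. This defines a graph of bounded degree with spheres $S_k$.

For $k>n$ we have $Q_k=I$ and $V_k=0$. For $1\le k<n$, all matrices in the identities on $S_k$ are polynomials in $P$ and $\ones$. So only identities on $S_n$ can fail. For $j<n$ with $j\ne m$, we have $\Gamma_{n,j}=0$, and $\Lambda_{n,j}$ is a multiple of $\ones$ (if $j<m$) or equals $I$ (if $j>m$). The identities with these $j$ hold.

If $m=n$, the chosen family is (C3), and the only identity left is $[Q_n,V_n]=0$. It fails because $Q_n=2(I+R)$ and $V_n=P$. If $m<n$, then $(\Lambda_{n,m},\Gamma_{n,m})$ is $(2(I+P),0)$ for (C1), (C2) and $(I,P)$ for (C3), (C4). Also, $(Q_n,V_n)$ is $(2(I+R),0)$ for (C1), (C3) and $(I,R)$ for (C2), (C4). Again exactly the chosen identity fails.

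(ii) Take the graph for (C4) with $m=1$ and $n=w+1$. Any $w$ consecutive spheres omit $S_1$ or $S_n$. Deleting the edges inside an omitted one of these two gives a graph satisfying (C1)--(C4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:block}]
Consider a block chain starting at $S_m$, and let $n=m+k$. On the range of $\Phi_k$, the matrices $\Lambda_{n,n-j}$ and $\Omega_{n+j,n}$ act as the scalars
\begin{equation}\label{e:scalars}
a_{k-1}^2\cdots a_{k-j}^2\quad(1\le j\le n)\qquad\text{and}\qquad a_k^2\cdots a_{k+j-1}^2\quad(j\ge1).
\end{equation}
The matrices $V_n$ and $\Gamma_{n,j}$ leave this range invariant. Since $Q_n=\Omega_{n+1,n}$, a decomposition into block chains implies both \eqref{e:pc} and (C1)--(C3).

Conversely, assume \eqref{e:pc}, and let $A^0$ be obtained from $A$ by replacing every $V_n$ by $0$. For $A^0$, the identities (C2)--(C4) are trivial, and (C1) is contained in \eqref{e:pc}. So $A^0$ decomposes. Group its chains by their starting sphere and their Jacobi matrix. Each group is finite. For a group with $d$ members, let $\Phi_k$ send the standard basis of $\C^d$ to their $k$-th vectors.

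The matrices $\Lambda$ and $\Omega$ are the same for $A$ and $A^0$, and the numbers \eqref{e:scalars} distinguish the groups that meet $S_n$. So the ranges lying in $\ell^2(S_n)$ are the joint eigenspaces of all $\Lambda_{n,j}$ and $\Omega_{p,n}$. By \eqref{e:pc}, they are invariant under $V_n$. Hence each group is a block chain for $A$, with $B_k=\Phi_k^*V_{m+k}\Phi_k$. This proves (i).

We have also shown that path commutation implies (C1)--(C3). Since chains are block chains, (ii) follows from (i) and Theorem~\ref{t:main}. In (iii), the blocks of $\Delta$ are $-E_n$ and $d_nI-V_n$ with scalars $d_n$, so Lemma~\ref{l:adapted} applies with the same bases.
\end{proof}

\section{Components and absolutely continuous spectrum}\label{s:appl}

\subsection{Finiteness}

Theorem~\ref{t:finite} comes from viewing a coefficient in two ways. On the sphere where the chain starts, it is governed by matrices of fixed size, which bounds its algebraic degree. On its own sphere it is an eigenvalue of a sparse matrix, which bounds its conjugates.

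\begin{lemma}\label{l:field}
Let $K_0\subseteq\C$ be the field generated by the entries of $H$. For a chain starting at $S_m$, all the numbers $a_k^2$ and $b_k$ lie in one extension $K$ of $K_0$ with $[K:K_0]\le s_m$.
\end{lemma}

\begin{proof}
Choose $x\in S_m$ with $\phi_0(x)\ne0$ and put $u=\phi_0/\phi_0(x)$. Let $K$ be the set of all $\lambda\in\C$ such that $Mu=\lambda u$ for some $s_m\times s_m$ matrix $M$ over $K_0$. This is a subring of $\C$ containing $K_0$. Since $\lambda=(Mu)(x)$, it lies in the $K_0$-span of the $s_m$ values of $u$. So $K$ is an integral domain of dimension at most $s_m$ over $K_0$, and hence a field. By \eqref{e:joint}, it contains all $p_k$ and $p_kb_k$. For $k<N$ we have $p_k\ne0$, so it contains $b_k$ and $a_k^2=p_{k+1}/p_k$.
\end{proof}

The next lemma is the classical finiteness argument of Kronecker and Northcott, arranged so as to allow transcendental entries.

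\begin{lemma}\label{l:north}
Let $\Sigma\subset\C$ be finite and let $D,d\in\N$. Only finitely many $\lambda\in\C$ have both of the following properties: $\lambda$ has degree at most $d$ over $\Q(\Sigma)$, and $\lambda$ is an eigenvalue of some finite matrix $M$ with at most $D$ nonzero entries in each row, all of them in $\Sigma$.
\end{lemma}

\begin{proof}
Let $\tau=(\tau_1,\dots,\tau_r)$ be a transcendence basis of $\Q(\Sigma)$ over $\Q$; possibly $r=0$. Each $\lambda$ in question has degree at most $d'=d\,[\Q(\Sigma):\Q(\tau)]$ over $\Q(\tau)$. This bound is unaffected if we multiply $\Sigma$, and with it all $M$ and $\lambda$, by a fixed nonzero element of $\Z[\tau]$. So we may assume that the elements of $\Sigma$ are integral over $\Z[\tau]$. Then $\lambda$ is integral over $\Z[\tau]$ as well. Since $\Z[\tau]$ is integrally closed, the monic minimal polynomial $f(\tau,\xi)$ of $\lambda$ over $\Q(\tau)$ lies in $\Z[\tau][\xi]$.

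Let $z\in\C^r$ have algebraically independent coordinates, and let $\mu$ be a root of $f(z,\cdot)$. The assignment $\tau\mapsto z$, $\lambda\mapsto\mu$ extends to a field embedding $\iota\colon\Q(\tau,\lambda,\Sigma)\to\C$. For $t\in\Sigma$, the number $\iota(t)$ is a root of a monic polynomial whose coefficients are fixed polynomials evaluated at $z$. Hence $|\iota(t)|\le C(1+|z|)^L$, where $C$ and $L$ depend only on $\Sigma$ and $\tau$. Since $\mu$ is an eigenvalue of $\iota(M)$, we obtain $|\mu|\le DC(1+|z|)^L$.

Consequently, every coefficient $c\in\Z[\tau]$ of $f$ satisfies
\[
|c(z)|\le C'(1+|z|)^{Ld'},
\]
with $C'$ independent of $\lambda$. The points $z$ considered are dense, so this holds on all of $\C^r$. Cauchy's estimates now bound both the degree and the integer coefficients of $c$. So there are only finitely many possible $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
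Let $\Sigma$ be the set of entries of $H$ and of all the $Q_n$. Since the degree is bounded, $\Sigma$ is finite, and the number of nonzero entries in a row of $V_n$ or $Q_n$ is bounded. Also $\Q(\Sigma)=K_0$. By \eqref{e:three}, $b_k$ is an eigenvalue of $V_{m+k}$ and $a_k^2$ is an eigenvalue of $Q_{m+k}$. By Lemma~\ref{l:field}, these numbers have degree at most $s_m$ over $K_0$. Now apply Lemma~\ref{l:north}.
\end{proof}

\subsection{Graphs with a prescribed component}

\begin{proof}[Proof of Theorem \ref{t:list}]
Assume (ii) or (iii). The component has finitely many distinct entries by Theorem~\ref{t:finite}. By \eqref{e:three}, its coefficients $b_k$ and $a_k$ are eigenvalues of the symmetric integer matrices
\[
V_{m+k}\qquad\text{and}\qquad\begin{pmatrix}0&E_{m+k}^*\\E_{m+k}&0\end{pmatrix}.
\]
So they are totally real algebraic integers, and (i) follows.

Assume (i), and let $\Theta$ be the finite set consisting of $0$, the $a_k$ and the $\pm b_k$. By Estes' theorem, each $\theta\in\Theta$ is an adjacency eigenvalue of a finite graph $Y_\theta$, with eigenvector $f_\theta$. Fix $r\ge2$ that is at least as large as every degree in these graphs. Take $r$ disjoint copies of $Y_\theta$. For each $y\in Y_\theta$, add $r-\deg y$ new vertices, each joined to all $r$ copies of $y$. The resulting graph $W_\theta$ is $r$-regular. The function $w_\theta$ that equals $f_\theta$ on the first copy, $-f_\theta$ on the second, and zero elsewhere is an eigenvector of $W_\theta$ with eigenvalue $\theta$.

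Let $W=\prod_{\theta\in\Theta}W_\theta$, and let $M_\theta$ act on $\ell^2(W)$ as the adjacency matrix of $W_\theta$ in the coordinate $\theta$. The $M_\theta$ are commuting symmetric $0$-$1$ matrices with zero diagonal and row sums $r$. The normalized tensor product $w$ of the $w_\theta$ satisfies $M_\theta w=\theta w$ for every $\theta$.

For $n\ge1$ let $S_n$ be a copy of $W$, and join the root to all of $S_1$. Define the blocks of $A$ by
\[
V_{k+2}=M_{b_k},\qquad E_{k+2}=M_{a_k}\qquad(0\le k<N),
\]
and let all other $V_n$ and $E_n$ with $n\ge1$ equal $M_0$. This is a graph of bounded degree with spheres $S_n$. On every copy of $W$, use one and the same joint orthonormal eigenbasis of the $M_\theta$ that contains a constant function. These bases are adapted at every $j$, so $A$ decomposes. Since $M_0w=0$, the copies $\phi_k$ of $w$ on $S_{k+2}$, $0\le k<N$, form a chain with matrix $J$. By Theorem~\ref{t:main}, $J$ is a component. This proves (ii).

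For (iii), use $M_{-b_k}$ in place of $M_{b_k}$. The degree is constant on each sphere, so $\Delta$ decomposes. On $S_n$ with $n\ge2$, the degree is $3r$. Hence the vectors $(-1)^k\phi_k$ form a chain for $\Delta$ with matrix $J+3rI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:univ}]
Let $\zeta=e^{2\pi i/5}$ and $\omega=\zeta+\zeta^{-1}=(\sqrt5-1)/2$, so that $\zeta^2+\zeta^{-2}=-1-\omega$. The continued fraction of $\omega$ has bounded partial quotients. So there is $C>0$ such that, for every $L\ge1$, the numbers $q\omega$ with $0\le q\le L$ are $C/L$-dense modulo $1$. We claim that for real $t$ and every integer $L\ge3(|t|+1)$, there is a set $T=-T\subset(\Z/20L\Z)\setminus\{0\}$ with
\begin{equation}\label{e:approx}
\Big|\sum_{x\in T}\zeta^x-t\Big|\le\frac CL.
\end{equation}
Indeed, choose an integer $q\in[0,L]$ such that the integer $p$ nearest to $t-q\omega$ satisfies $|p+q\omega-t|\le C/L$. Then $|p|\le L$. Pick $l\in\{L,L+1\}$ with the parity of $p$. Let $T$ consist of $(p+l)/2$ two-element sets $\{x,-x\}$ with $x\equiv0$, of $q+l$ such sets with $x\equiv1$, and of $l$ such sets with $x\equiv2$ modulo $5$. There are $2L-1$, $4L$ and $4L$ sets of these three kinds, which is enough. The sum in \eqref{e:approx} equals $(p+l)+(q+l)\omega-l(1+\omega)=p+q\omega$. This proves the claim.

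Now fix a large $L$, put $L_k=4^kL$, and let $S_{k+1}=\Z/20L_k\Z$ for $k\ge0$. Let $T_k,U_k\subset S_{k+1}$ be given by the claim, applied with $L_k$ and with $t=b_k$ and $t=a_k/2+2C/L_k$, respectively. Then $\sum_{x\in U_k}\zeta^x>0$, so $U_k\neq\emptyset$. Join the root to all of $S_1$. Join $x,x'\in S_{k+1}$ if $x-x'\in T_k$. Join $x\in S_{k+1}$ to $y\in S_{k+2}$ if $\bar y-x\in U_k$, where $\bar y$ is the reduction of $y$ modulo $20L_k$. The sets $S_n$ are the spheres of this graph, and translations act on them transitively by rooted automorphisms.

For a character $\chi$ of $S_{k+1}$, write $\chi(T)=\sum_{x\in T}\chi(x)$. Then $V_{k+1}\chi=\chi(T_k)\chi$, and $E_{k+1}\chi$ is $\chi(U_k)$ times the character $y\mapsto\chi(\bar y)$, whose norm is $2\|\chi\|$. So the bases of normalized characters are adapted at every $j$, and $A$ decomposes. The character $x\mapsto\zeta^x$ has sum zero on $S_1$. Its normalized copies on $S_1,S_2,\dots$ therefore form a chain, with
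\[
a_k'=2\sum_{x\in U_k}\zeta^x,\qquad b_k'=\sum_{x\in T_k}\zeta^x.
\]
By \eqref{e:approx}, $|a_k-a_k'|+|b_k-b_k'|\le7C/L_k$, which is at most $\varepsilon4^{-k}$ for large $L$.
\end{proof}

\subsection{Absolutely continuous spectrum}

Besides Remling's theorem, we use the following standard fact; see \cite[Chapter 5]{Si} for periodic matrices, to which the general case reduces by a finite rank perturbation. If a Jacobi matrix has period $q$ from the index $k_0$ on, then its absolutely continuous spectrum is a nonempty finite union of nondegenerate closed intervals, of logarithmic capacity $(a_{k_0}\cdots a_{k_0+q-1})^{1/q}$.

\begin{proof}[Proof of Theorem \ref{t:ac}]
The set $\sigma_{\ac}(H)$ is the closure of the union of the absolutely continuous spectra of the components. By Theorem~\ref{t:finite} and Remling's theorem, only eventually periodic components contribute. Each of them contributes a nonempty finite union of nondegenerate intervals. This gives (i) and (ii).

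For (iii), take an eventually periodic chain, starting at $S_m$ and with period $q$ from $k_0$ on. By Lemma~\ref{l:field}, all $a_k^2$ and $b_k$ lie in a number field $K$. The product $\rho=a_{k_0}^2\cdots a_{k_0+q-1}^2$ is a nonzero algebraic integer. Its norm is a nonzero integer, so $|\iota(\rho)|\ge1$ for some embedding $\iota\colon K\to\C$.

For $u_0\in\ell^2(S_m)$ put $u_k=F_{m+k,m}u_0$, and consider the equations
\[
E_{m-1}^*u_0=0,\qquad V_{m+k}u_k=b_ku_k,\qquad E_{m+k}^*u_{k+1}=a_k^2u_k\qquad(k\ge0).
\]
They are linear equations for $u_0$ with coefficients in $K$, and $\phi_0$ solves them. So they have a nonzero solution with values in $K$. For this solution, the last equation shows that all $u_k$ are nonzero. Since $H$ has integer entries, the vectors $v_k=\iota(u_k)$ satisfy $v_{k+1}=E_{m+k}v_k$ and the same equations with $\iota(b_k)$ and $\iota(a_k^2)$ in place of $b_k$ and $a_k^2$. In particular, $\|v_{k+1}\|^2=\iota(a_k^2)\|v_k\|^2$, so $\iota(a_k^2)>0$.

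Thus the vectors $v_k/\|v_k\|$ form a chain with coefficients $\iota(a_k^2)^{1/2}$ and $\iota(b_k)$. Its Jacobi matrix is a component of $H$. It is eventually periodic, and its absolutely continuous spectrum has capacity $\iota(\rho)^{1/(2q)}\ge1$. The bound on the diameter follows because an interval of length $\ell$ has capacity $\ell/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sing}]
For $A$, the identities (C4) are trivial, so $\Delta$ decomposes by Theorem~\ref{t:block}. The diagonal blocks of $\Delta$ are $d_nI$, so a chain starting at $S_m$ has $b_k=d_{m+k}$. Hence no component is eventually periodic, and Theorem~\ref{t:ac} applies.
\end{proof}

\end{document}
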